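# On equations with one abelian constraint in free and hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a free group of finite rank, or any torsion-free hyperbolic group, and let $\chi$ be a homomorphism from $G$ to a finitely generated abelian group of rank at most one. We prove that the values of $\chi$ on the solutions of a finite system of equations over $G$ form a set that is effectively and existentially definable by addition and divisibility. Hence equations with linear constraints on $\chi$ are decidable. For torsion-free groups, this settles the case left open by Ciobanu and Garreta, who proved undecidability from rank two on. Using $C$-test words, we show that our description is exact, even for a single equation $\phi(u)=g$. We also deduce that equations twisted by an atoroidal automorphism of a free group are decidable, and that the Stallings–Bieri groups have decidable Diophantine problem.

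## 1. Introduction

Let $F$ be a free group of finite rank at least $2$, and let $G$ be a torsion-free hyperbolic group. Solvability of finite systems of equations is decidable in $F$ by Makanin [22], and in $G$ by Rips and Sela [25]. Given a homomorphism $\chi$ from $G$ to a finitely generated abelian group $A$, one may add *$\chi$-constraints* to a system. These are linear equations over $A$ in the values $\chi(x_1),\dots,\chi(x_n)$ of the unknowns. We give an affirmative answer to the following question, which is left open by the work of Ciobanu and Garreta [5].

**Problem.** Suppose that $A$ has torsion-free rank one. Is there an algorithm deciding whether a finite system of equations and $\chi$-constraints has a solution in $G$? (For instance, $G$ may be free and $\chi$ the exponent sum of one letter, or $\chi$ may be the abelianization map of a group with first Betti number one.)

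In [4], Büchi and Senger proved that word equations become undecidable when the occurrences of two different letters can be counted. Durnev [9] proved undecidability for equations in free groups with certain subgroup constraints. Ciobanu and Garreta [5] showed that equations with abelianization constraints in a hyperbolic group are undecidable when the abelianization has rank at least two, and decidable when it is finite. Ciobanu and Zetzsche [7] treated counting *inequations*. For recent work on constraints in free-by-cyclic groups, see [6, 11].

Our answer is expressed in the following terms. For $x,y\in A$, write $x\mid y$ if $y$ is an integer multiple of $x$.

**Definition.** A subset of $A^n$ is a *divisibility set* if it is defined by a formula built, by conjunction, disjunction and existential quantification, from relations $x\mid y$ and linear equations with integer coefficients and constants in $A$. To *compute* such a set is to produce such a formula.

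**Theorem 1.** *Let $G$ be a torsion-free hyperbolic group, and let $\chi\colon G\to A=\mathbb Z\oplus T$ be a homomorphism, where $T$ is a finite abelian group. For every finite system $\Sigma$ of equations in $x_1,\dots,x_n$ with coefficients in $G$, the set*
$$\chi(\Sigma)=\{(\chi(X_1),\dots,\chi(X_n)) : (X_1,\dots,X_n)\text{ is a solution of }\Sigma\}$$
*is a divisibility set that can be computed from $\Sigma$. Consequently, solvability of equations with $\chi$-constraints is decidable in $G$.*

The plan of the proof has a parallel in the work of Ivanov [12] and Lee [19] on $C$-test words. For such a word $u$, an equality $\phi(u)=\psi(u)\ne1$ determines the homomorphism $\phi$ up to a cyclic group of inner automorphisms. Lee then follows a second invariant along this cyclic group. Our proof has two analogous steps for an arbitrary equation.

In general, the first step is supplied by Makanin–Razborov diagrams, and the cyclic group is replaced by a chain of modular groups. Our second invariant is $\chi$. The main point is that the orbit of *one* integral cohomology class under a modular group is governed by divisibility alone. We then apply the theorem of Bel'tyukov [1] and Lipshitz [21]. Lin and Majumdar [20] used that theorem earlier for a class of quadratic word equations.

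The $C$-test words themselves show that Theorem 1 is exact. The ambiguity they leave is a conjugation, which $\chi$ does not see. Let $a,b$ belong to a basis of $F$, and let $\chi\colon F\to A$ be a homomorphism to a finitely generated abelian group. Take a word $u(x_1,\dots,x_n)$, an element $g\in F$, an integer $k\le n$ and a set $J\subseteq\{1,\dots,n\}$. Let $D_k(u,g,J)$ be the set of $(\xi_1,\dots,\xi_k)\in\mathbb Z^k$ for which some homomorphism $\phi\colon F(x_1,\dots,x_n)\to F$ satisfies
$$\phi(u)=g,\qquad \chi\phi(x_i)=\xi_i\chi(a)\ \ (i\le k),\qquad \chi\phi(x_j)=0\ \ (j\in J).$$

**Theorem 2.** (a) *If $A=\mathbb Z$, $\chi(a)=1$ and $\chi(b)=0$, then the sets $D_k(u,g,J)$ are exactly the divisibility sets in $\mathbb Z^k$.*

(b) *If $\chi(a)$ and $\chi(b)$ are linearly independent, then they are exactly the recursively enumerable subsets of $\mathbb Z^k$.*

For a suitable basis, every epimorphism onto $\mathbb Z$ falls under (a), and every homomorphism whose image has rank at least two falls under (b). Part (b) is a one-equation form of the undecidability results in [4, 5].

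Section 2 collects the results that we quote. Section 3 determines the orbits in question for mapping class groups of surfaces. Section 4 treats general modular groups and proves Theorem 1. Theorem 2 is proved in Section 5, and the three corollaries below are proved in Section 6.

**Corollary 1.** *Equations with abelianization constraints are decidable in a torsion-free hyperbolic group $G$ if and only if $G/[G,G]$ has torsion-free rank at most one.*

Makanin asked for an algorithm solving equations in $F$ in which given automorphisms are applied to the unknowns [18, Problem 10.26(b)]. Dahmani and Guirardel [8] found one when the automorphisms generate a finite subgroup of $\operatorname{Out}(F)$. We obtain one for a class of infinite cyclic subgroups. An automorphism is *atoroidal* if no positive power of it fixes a non-trivial conjugacy class.

**Corollary 2.** *Let $\varphi$ be an atoroidal automorphism of $F$. Then solvability of finite systems of equations twisted by powers of $\varphi$ is decidable in $F$.*

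**Corollary 3.** *Let $n\ge2$. Let $\chi_i\colon F_i\to A$, $1\le i\le n$, be epimorphisms from non-abelian free groups of finite rank onto an abelian group $A$. Let $N$ be the kernel of $\chi_1+\dots+\chi_n$ on $F_1\times\dots\times F_n$. Then solvability of finite systems of equations in $N$ is decidable if and only if $A$ has torsion-free rank at most one. In particular, it is decidable in the Stallings–Bieri groups.*

We do not treat inequations, or hyperbolic groups with torsion.

## 2. Preliminary Lemmas

In Sections 2–4 we fix $A=\mathbb Z\oplus T$ and an integer $m\ge2$ with $mT=0$. If $L$ is finitely presented, we identify $\operatorname{Hom}(L,A)$ with a subset of $A^r$ by evaluating on the generators. This subset is defined by linear equations.

Divisibility sets are effectively closed under finite unions, finite intersections, projections and composition of relations. The condition $y\in\langle x_1,\dots,x_r\rangle$ defines a divisibility set, since it says
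$$\exists y_1,\dots,y_r\quad y=y_1+\dots+y_r,\quad x_1\mid y_1,\ \dots,\ x_r\mid y_r. \tag{2.1}$$
The summands $\mathbb Z$ and $T$ of $A$ are divisibility sets, so formulas may refer to the two components of an element.

**Lemma 1** [1, 21]. *It is decidable whether a given divisibility set in $A^n$ is empty.*

*Proof.* For $A=\mathbb Z$ this follows from the Bel'tyukov–Lipshitz theorem, which says that the existential theory of $(\mathbb Z;0,1,+,<,\mid)$ is decidable.

In general, split into finitely many cases according to the $T$-components of the variables. Let $x_{\mathbb Z}$ be the $\mathbb Z$-component of $x$. Then $x\mid y$ holds if and only if, for some $0\le r<m$, the element $y-rx$ lies in $\mathbb Z$ and is divisible by $mx_{\mathbb Z}$. This reduces the question to $A=\mathbb Z$. ∎

**Lemma 2** [19, Theorem]. *For every $n\ge2$ there is a word $v_n(x_1,\dots,x_n)$ with the following two properties for tuples in $F$.*

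1. *$v_n(X_1,\dots,X_n)=1$ if and only if $\langle X_1,\dots,X_n\rangle$ is cyclic.*
2. *If $v_n(X_1,\dots,X_n)=v_n(Y_1,\dots,Y_n)\ne1$, then there is $Z\in F$ with $Y_i=ZX_iZ^{-1}$ for all $i$.*

Property 2 is the definition of a $C$-test word.

**Lemma 3** [25]; see also [13]. *Let $\pi\colon F\to G$ be an epimorphism onto a torsion-free hyperbolic group. Given a finite system $\Sigma$ over $G$ in $x_1,\dots,x_n$, one can compute finitely many finite systems over $F$, whose unknowns include $x_1,\dots,x_n$, with the following property. The solutions of $\Sigma$ are exactly the tuples $(\pi(X_1),\dots,\pi(X_n))$ obtained from solutions of these systems.*

An *$F$-homomorphism* between groups containing $F$ is one that is the identity on $F$. Solutions of a system $\Sigma$ over $F$ correspond to $F$-homomorphisms $G_\Sigma\to F$, where
$$G_\Sigma=(F*F(x_1,\dots,x_n))/\langle\!\langle\Sigma\rangle\!\rangle .$$

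Let $L\ge F$ be a limit group, that is, a finitely generated fully residually free group. It has a Grushko decomposition $L=L_0*L_1*\dots*L_p*F(Y)$ relative to $F\le L_0$. Each $L_i$ has an abelian JSJ decomposition, taken relative to $F$ when $i=0$. We use only the following features of these decompositions.

- Each is a finite graph of groups with non-trivial abelian edge groups. The centralizer $Z_e$ in $L_i$ of an edge group is conjugate into a vertex group.
- Each vertex is called *abelian*, *surface* or *rigid*, and $F$ lies in a rigid vertex group.
- An abelian vertex group is free abelian of finite rank.
- A surface vertex group is the fundamental group of a compact, possibly closed, surface of negative Euler characteristic. Its incident edge groups are conjugate into boundary subgroups.

The *modular group* $\operatorname{Mod}(L)$ is generated by the natural extensions to $F$-automorphisms of $L$ of the following maps:

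- **(M1)** inner automorphisms of the factors $L_i$, $i\ge1$;
- **(M2)** Dehn twists along an edge $e$ by elements of $Z_e$;
- **(M3)** automorphisms of an abelian vertex group fixing the incident edge groups pointwise;
- **(M4)** automorphisms of a surface vertex group induced by homeomorphisms fixing the boundary pointwise.

The next lemma is the theorem on Makanin–Razborov diagrams. It goes back to Razborov [24]. For the formulation with limit groups see [14, 26]. The effective form, including the computation of the decompositions, is due to Kharlampovich and Myasnikov [15]; see also [16].

**Lemma 4.** *Given a finite system $\Sigma$ over $F$, one can compute finitely many chains of $F$-homomorphisms*
$$G_\Sigma\xrightarrow{\ \pi_0\ }L^{(1)}\xrightarrow{\ \pi_1\ }L^{(2)}\longrightarrow\cdots\xrightarrow{\ \pi_{r-1}\ }L^{(r)}=F*F(Y).$$
*Here $Y$ is finite. The $L^{(j)}$ are limit groups, given by finite presentations, together with the above decompositions and generators of the groups $Z_e$. Every $F$-homomorphism $G_\Sigma\to F$ has the form*
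$$\tau\,\pi_{r-1}\sigma_{r-1}\cdots\pi_1\sigma_1\pi_0 \tag{2.2}$$
*for one of these chains, where $\sigma_j\in\operatorname{Mod}(L^{(j)})$ and $\tau\colon F*F(Y)\to F$ is an $F$-homomorphism.*

## 3. The case of a surface

Let $S$ be a compact connected surface of negative Euler characteristic, possibly closed or non-orientable. Put
$$H=H_1(S),\qquad \bar H=H_1(S,\partial S),\qquad K=\operatorname{Hom}(\bar H,\mathbb Z)=H^1(S,\partial S).$$
Homomorphisms defined on $\bar H$ are evaluated on $H$ through the natural map $H\to\bar H$.

Let $\Gamma$ be the group of isotopy classes of homeomorphisms of $S$ fixing $\partial S$ pointwise. Explicit finite generating sets of $\Gamma$ are known [10, 17]. The *variation* of $f\in\Gamma$ is the homomorphism $\operatorname{var}_f\colon\bar H\to H$ that sends the class of a relative cycle $z$ to the class of $f(z)-z$. We have
$$f_*=1+\operatorname{var}_f\ \text{ on }H,\qquad \operatorname{var}_{fg}=\operatorname{var}_f+f_*\operatorname{var}_g. \tag{3.1}$$
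Hence $\Gamma[n]=\{f:\operatorname{var}_f(\bar H)\subseteq nH\}$ is a subgroup for every integer $n$.

Fix $\lambda\in\operatorname{Hom}(H,\mathbb Z)$. By (3.1), the formula
$$\delta\cdot f=\delta+(\lambda+\delta)\operatorname{var}_f$$
defines a right action of $\Gamma$ on $K$. It satisfies $\lambda+\delta\cdot f=(\lambda+\delta)f_*$ on $H$. The orbit of $0$ under $\Gamma[n]$ is
$$O_n(\lambda)=\{\lambda\operatorname{var}_f: f\in\Gamma[n]\}.$$
While moving a point $\delta$ by this action, we write $\lambda'=\lambda+\delta$ for the current homomorphism on $H$.

By a *curve* we mean a two-sided simple closed curve in the interior of $S$, with an orientation and a co-orientation. It may be inessential. A curve $\gamma$ has a class in $H$, also written $\gamma$, and a signed crossing number $\iota_\gamma\in K$.

**Lemma 5.** *Let $n\in\mathbb Z$ and $\delta\in K$.*

(i) *For any curve $\gamma$, some element of $\Gamma[n]$ adds $n\lambda'(\gamma)\iota_\gamma$ to $\delta$.*

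(ii) *For any disjoint curves $\gamma_1,\gamma_2$, some element of $\Gamma[n]$ adds*
$$n\bigl(\varepsilon_1\lambda'(\gamma_2)\iota_{\gamma_1}+\varepsilon_2\lambda'(\gamma_1)\iota_{\gamma_2}\bigr)$$
*to $\delta$. The signs $\varepsilon_1,\varepsilon_2$ do not depend on $n$ or $\delta$.*

*Proof.* One of the two Dehn twists along $\gamma$, call it $t_\gamma$, has variation $z\mapsto\iota_\gamma(z)\gamma$. By (3.1), variations add when we multiply twists along equal or disjoint curves. This proves (i).

For (ii), join $\gamma_1$ to $\gamma_2$ by an arc whose interior misses both, and let $\gamma_3$ be the band sum. The three curves bound a pair of pants. So, for a suitable orientation and co-orientation of $\gamma_3$,
$$\gamma_3=\gamma_1+\varepsilon_1\gamma_2,\qquad \iota_{\gamma_3}=\iota_{\gamma_1}+\varepsilon_2\iota_{\gamma_2}.$$
The element $t_{\gamma_3}t_{\gamma_1}^{-1}t_{\gamma_2}^{-\varepsilon_1\varepsilon_2}$ has variation $z\mapsto\varepsilon_1\iota_{\gamma_1}(z)\gamma_2+\varepsilon_2\iota_{\gamma_2}(z)\gamma_1$. Take its $n$th power. ∎

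We refer to these two operations as moves (i) and (ii).

**Lemma 6.** *One can compute a divisibility set $R\subseteq\operatorname{Hom}(H,\mathbb Z)\times K$ whose fibres $R(\lambda)\subseteq K$ satisfy*
$$O_{2m}(\lambda)\subseteq R(\lambda)\subseteq O_m(\lambda).$$

*Proof.* We distinguish two cases.

**Case I.** *$S$ contains a one-holed torus.*

Let $H^+$ be the kernel of the orientation character $H\to\mathbb Z/2$. It contains $2H$ and is $\Gamma$-invariant. Write $\lambda(H^+)=d\mathbb Z$ with $d\ge0$, and put
$$R(\lambda)=\{\delta\in mdK:(\lambda+\delta)(H^+)=d\mathbb Z\}.$$
This defines a divisibility set by (2.1).

If $f\in\Gamma[2m]$, then $\operatorname{var}_f$ takes values in $mH^+$, and $\lambda f_*(H^+)=d\mathbb Z$. Thus $O_{2m}(\lambda)\subseteq R(\lambda)$. The other inclusion is trivial if $d=0$, so assume $d>0$.

Let $S_1$ be a one-holed torus in the interior of $S$, and let $\alpha,\beta$ be curves in $S_1$ meeting once. Let $S_0$ be the closure of $S\setminus S_1$, and let $H'$ be the image of $H_1(S_0)$ in $H$. We use the following facts.

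1. We have $H^+=\mathbb Z\alpha\oplus\mathbb Z\beta\oplus(H'\cap H^+)$, and the last summand is generated by curves in $S_0$. One may take boundary curves, handle curves, and curves representing $2c_i$ and $c_i\pm c_j$, where the $c_i$ are disjoint cores of crosscaps.
2. The class $\iota_\alpha$ vanishes on $\alpha$ and on $H'$, and $\iota_\alpha(\beta)=\pm1$. If $\gamma\subset S_0$, then $\iota_\gamma$ vanishes on $\alpha$ and $\beta$.
3. The subgroup $K'=\{\delta\in K:\delta(\alpha)=\delta(\beta)=0\}$ is generated by the classes $\iota_\gamma$ with $\gamma\subset S_0$. Indeed, such a $\delta$ is represented by a map $(S,\partial S)\to(\mathbb R/\mathbb Z,0)$ sending $S_1$ to $0$. Take the preimage of a non-zero regular value.
4. Every matrix in $\mathrm{SL}_2(\mathbb Z)$ is induced on $\mathbb Z\alpha\oplus\mathbb Z\beta$ by some $f\in\Gamma$ supported in $S_1$. If the matrix is the identity modulo $n$, then $\operatorname{var}_f$ takes values in $n(\mathbb Z\alpha\oplus\mathbb Z\beta)$.

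**Claim.** *Let $n\ge1$. Suppose that $\lambda'(H^+)=d\mathbb Z$, and that $p=\lambda'(\alpha)/d$ is non-zero and prime to $n$. Then moves (ii), with parameters divisible by $n$, make $\gcd(\lambda'(\alpha),\lambda'(\beta))=d$ without changing $\lambda'(\alpha)$.*

*Proof of the Claim.* Apply move (ii) with parameter $nk$ to $\alpha$ and a curve $\gamma\subset S_0$. It fixes $\lambda'(\alpha)$ and changes $\lambda'(\beta)$ by $\pm nk\lambda'(\gamma)$. It changes the values on $H'$ only by multiples of $\lambda'(\alpha)$.

Put $q=\lambda'(\beta)/d$ and $\lambda'(H'\cap H^+)=sd\mathbb Z$, so that $\gcd(p,q,s)=1$. By fact 1, we can change $q$ modulo $p$ by any multiple of $ns$. If $k$ is the product of the primes dividing $p$ but not $q$, then $q+nks$ is prime to $p$. ∎

We first choose $S_1$ so that
$$\lambda(\alpha)=d,\qquad\lambda(\beta)=0. \tag{3.2}$$
Start with any $S_1$ and with $\delta=0$. If $\lambda'(\alpha)=\lambda'(\beta)=0$, one move (ii) makes $\lambda'(\beta)\ne0$. By fact 4 we may then arrange $\lambda'(\alpha)\neq0$. The Claim with $n=1$, followed by fact 4, gives $f\in\Gamma$ with $\lambda f_*(\alpha)=d$ and $\lambda f_*(\beta)=0$. Replace $S_1,\alpha,\beta$ by their images under $f$. This is allowed because $R(\lambda)$ and $O_m(\lambda)$ do not depend on $S_1$.

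Now let $\delta\in R(\lambda)$. We move $\delta$ to $0$ by elements of $\Gamma[m]$. Each element that we use adds a member of $mdK$ to $\delta$, so we remain in $R(\lambda)$.

By (3.2), the pair $(\lambda'(\alpha)/d,\lambda'(\beta)/d)$ is congruent to $(1,0)$ modulo $m$. Its first entry is non-zero, since $m\ge2$. By the Claim with $n=m$, we may assume that the pair is coprime. It is then the first row of a matrix in $\mathrm{SL}_2(\mathbb Z)$ congruent to the identity modulo $m$. Applying the inverse matrix by fact 4, we reach $\lambda'(\alpha)=d$ and $\lambda'(\beta)=0$.

At this point $\delta\in mdK'$. By fact 3, $\delta=md\sum n_i\iota_{\gamma_i}$ with $\gamma_i\subset S_0$. Moves (ii) for the pairs $\alpha,\gamma_i$ remove these terms one at a time. They keep $\lambda'(\alpha)=d$, and otherwise add only multiples of $md\,\iota_\alpha$. A final move (i) along $\alpha$ removes the remaining multiple of $md\,\iota_\alpha$. Thus $\delta\in O_m(\lambda)$.

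**Case II.** *$S$ contains no one-holed torus.*

Then $\partial S\ne\emptyset$, and $S$ is planar or is non-orientable of genus $1$ or $2$. Let $\partial_1,\dots,\partial_k$ be disjoint curves parallel to the boundary components, and put $\iota_j=\iota_{\partial_j}$. Let $H_0$ consist of the elements of $H$ having a non-zero multiple in $\langle\partial_1,\dots,\partial_k\rangle$. Let $K_0=\langle\iota_1,\dots,\iota_k\rangle$. By the exact sequence of the pair, $K_0$ consists of the elements of $K$ that vanish on $H$.

If $S$ is planar or of genus $1$, then $H_0=H$ and $K_0=K$. In genus $2$, take a non-separating curve $\alpha$ passing once through each crosscap. Then
$$H_0=\langle\alpha,\partial_1,\dots,\partial_k\rangle,\qquad K=K_0\oplus\mathbb Z\iota_\alpha,$$
and $\iota_\alpha$ induces an isomorphism $H/H_0\to\mathbb Z$.

In all three situations, put
$$R(\lambda)=2m\bigl(\lambda(H_0)K+\lambda(H)K_0\bigr).$$
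This defines a divisibility set by (2.1).

Let $f\in\Gamma[2m]$ and $\delta=\lambda\operatorname{var}_f$. Then $\delta\in2m\lambda(H)K$, which gives $\delta\in R(\lambda)$ when $K=K_0$. In genus $2$, choose $c\in H$ with $\iota_\alpha(c)=1$. The map $f_*$ acts on $H/H_0$ by a sign congruent to $1$ modulo $2m$, hence trivially. Therefore
$$\operatorname{var}_f(c)\in2mH\cap H_0=2mH_0.$$
It follows that $\delta(c)\in2m\lambda(H_0)$ and $\delta-\delta(c)\iota_\alpha\in2m\lambda(H)K_0$. Thus $O_{2m}(\lambda)\subseteq R(\lambda)$.

For the other inclusion, note that along the orbit of $0$ we always have $\lambda'|_{H_0}=\lambda|_{H_0}$ and $\lambda'(H)=\lambda(H)$. Note also that adding an element of $K_0$ to $\delta$ does not change $\lambda'$.

**Case II.1.** *$S$ is planar.*

Write $b_i=\lambda(\partial_i)$ and $\lambda(H)=d\mathbb Z$. We may assume $d\ne0$. Moves (i) and (ii) along the curves $\partial_i$ show that $O_m(\lambda)\supseteq m\Lambda$. Here $\Lambda\le dK$ is generated by the elements $b_i\iota_i$ and, for each $i\neq j$, one element $b_j\iota_i\pm b_i\iota_j$.

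Given a prime $\ell$, choose $i$ with $\ell\nmid b_i/d$. The image of $\Lambda$ in $dK/\ell dK$ contains $d\iota_i$, and therefore contains every $d\iota_j$. As this holds for all $\ell$, we have $\Lambda=dK$. Hence $O_m(\lambda)\supseteq R(\lambda)$.

**Case II.2.** *$S$ is non-orientable.*

The group $H$ is generated by one-sided simple closed curves. Let $c$ be one of them, and let $\gamma$ be the boundary of a thin Möbius band around $c$. Then $\gamma=\pm2c$ in $H$, and $\iota_\gamma=0$. So move (ii) for $\partial_j$ and $\gamma$ adds any multiple of $2m\lambda'(c)\iota_j$ to $\delta$. Hence, at any point of the orbit, $\Gamma[m]$ can add any element of $2m\lambda(H)K_0$. This finishes the proof in genus $1$.

In genus $2$, also use move (i) along $\alpha$ and move (ii) for $\alpha,\partial_j$, with parameters divisible by $2m$. Modulo $2m\lambda(H)K_0$, these add arbitrary multiples of $2m\lambda(\alpha)\iota_\alpha$ and of $2m\lambda(\partial_j)\iota_\alpha$. Such elements generate $2m\lambda(H_0)\iota_\alpha$. We may therefore obtain the desired coefficient of $\iota_\alpha$ first, and correct the $K_0$-component afterwards. Hence $O_m(\lambda)\supseteq R(\lambda)$. ∎

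We now pass to coefficients in $A$. For $\lambda\in\operatorname{Hom}(H,A)$, let $\lambda_{\mathbb Z}$ be its $\mathbb Z$-component, and put
$$\operatorname{Var}(\lambda)=\{\lambda\operatorname{var}_f:f\in\Gamma\}\subseteq\operatorname{Hom}(\bar H,A).$$

**Lemma 7.** *The relation $\delta\in\operatorname{Var}(\lambda)$ defines a divisibility set that can be computed from $S$.*

*Proof.* By (3.1), two elements of $\Gamma$ lie in the same left coset of $\Gamma[2m]$ exactly when their variations agree modulo $2mH$. So there are finitely many cosets. A set $Q$ of representatives can be computed by repeatedly multiplying by generators until no new coset appears. We claim that
$$\operatorname{Var}(\lambda)=\bigcup_{f\in Q}\bigl(\lambda\operatorname{var}_f+R(\lambda_{\mathbb Z}f_*)\bigr).$$
Indeed, if $g\in\Gamma[m]$, then (3.1) and $mT=0$ give
$$\lambda\operatorname{var}_{fg}=\lambda\operatorname{var}_f+\lambda_{\mathbb Z}f_*\operatorname{var}_g .$$
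The two inclusions now follow from the two inclusions of Lemma 6. ∎

## 4. The inductive step

The next lemma passes through one level of a chain from Lemma 4. It is enough to find a relation that contains the modular orbits and is realized by endomorphisms.

**Lemma 8.** *Let $L$ be one of the limit groups in Lemma 4. One can compute a divisibility set $\mathcal R_L\subseteq\operatorname{Hom}(L,A)^2$ with the following properties.*

(i) *$(\theta,\theta\sigma)\in\mathcal R_L$ for all $\theta\in\operatorname{Hom}(L,A)$ and $\sigma\in\operatorname{Mod}(L)$.*

(ii) *If $(\theta,\theta')\in\mathcal R_L$, then $\theta'=\theta\sigma$ for some $F$-endomorphism $\sigma$ of $L$.*

*Proof.* The group $\operatorname{Hom}(L,A)$ is the direct sum of the corresponding groups for the free factors of $L$. Endomorphisms of a factor extend by the identity on the others. We may therefore work with one factor $L_i$ and its graph of groups. We attach a relation to each edge, each abelian vertex and each surface vertex.

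*An edge $e$.* Let $\iota_e\in\operatorname{Hom}(L_i,\mathbb Z)$ count signed crossings of $e$. It vanishes on all vertex groups, and it is zero if $e$ separates the graph. Define $\mathcal R_e$ by
$$\theta'=\theta+\iota_e\,c,\qquad c\in\theta(Z_e).$$
Suppose that $e$ is non-separating, with stable letter $t$, and that $c=\theta(z)$ with $z\in Z_e$. The substitution $t\mapsto tz$ then defines an endomorphism realizing this pair.

*An abelian vertex group $V$.* Let $P$ be the smallest direct summand of $V$ containing the incident edge groups. Let $\kappa_1,\dots,\kappa_s$ be coordinates on $V/P$. Extend them to $L_i$ by zero on the other vertex groups and on the stable letters. Define $\mathcal R_V$ by
$$\theta'=\theta+\kappa_1c_1+\dots+\kappa_sc_s,\qquad c_1,\dots,c_s\in\theta(V).$$
Every endomorphism of $V$ fixing $P$ pointwise extends to $L_i$ by the identity, and $\mathcal R_V$ consists exactly of the pairs realized by these extensions. They include all maps of type (M3) at $V$.

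*A surface $S$.* Realize $L_i$ by a graph of spaces in which $S$ is a vertex space and the adjacent edge spaces are attached along $\partial S$. Excision gives a map $\rho\colon H_1(L_i)\to H_1(S,\partial S)$, and inclusion gives $j\colon H_1(S)\to H_1(L_i)$. An element $f\in\Gamma$, extended by the identity, acts on $H_1(L_i)$ as $1+j\operatorname{var}_f\rho$. Define $\mathcal R_S$ by
$$\theta'=\theta+\delta\rho,\qquad\delta\in\operatorname{Var}(\theta j).$$
This consists exactly of the pairs realized by maps of type (M4) at $S$.

By (2.1) and Lemma 7, all these relations are divisibility sets that can be computed. When $i=0$, the realizing endomorphisms can be taken to fix $F$, which lies in a rigid vertex group. Let $\mathcal R_{L_i}$ be the composite of all the edge relations, followed by all the vertex relations, each taken once in a fixed order. Then (ii) holds.

To prove (i), consider the action of the modular group on $H_1(L_i)$. Maps of type (M1) act trivially. Let $W_e$ be the image of $Z_e$ in $H_1(L_i)$. Each $\iota_e$ vanishes on every $W_{e'}$, because $Z_{e'}$ is conjugate into a vertex group. Hence the maps of type (M2) act through the group
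$$U=\Bigl\{x\mapsto x+\sum_e\iota_e(x)z_e\ :\ z_e\in W_e\Bigr\}.$$

A map of type (M3) or (M4) acts as $1+\nu$. Here $\nu$ takes values in the image of its own vertex group and vanishes on the images of the other vertex groups. So maps belonging to different vertices commute on $H_1(L_i)$.

Such a map also preserves every $\iota_e$. It preserves every $W_e$, since it sends each edge group to a conjugate. It therefore normalizes $U$.

Consequently, each modular automorphism acts on $H_1(L_i)$ as an element of $U$ followed, in the written product, by one map from each abelian or surface vertex in the chosen order. Composing $\theta$ with these factors in turn proves (i). ∎

*Proof of Theorem 1.* First let $G=F$, and fix one of the chains given by Lemma 4. We define sets $D_j\subseteq\operatorname{Hom}(L^{(j)},A)$ by downward induction. Put
$$D_r=\{\theta:\theta|_F=\chi,\ \theta(y)\in\chi(F)\text{ for all }y\in Y\}.$$
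This is precisely the set of maps $\chi\tau$, where $\tau\colon F*F(Y)\to F$ is an $F$-homomorphism. For $1\le j<r$, put
$$D_j=\{\theta':(\theta\pi_j,\theta')\in\mathcal R_{L^{(j)}}\text{ for some }\theta\in D_{j+1}\}.$$
Finally, put $D_0=\{\theta\pi_0:\theta\in D_1\}$. Each $D_j$ is a divisibility set that can be computed.

By Lemma 8(ii) and induction, every member of $D_0$ equals $\chi h$ for some $F$-homomorphism $h\colon G_\Sigma\to F$. By Lemma 8(i), $\chi h\in D_0$ whenever $h$ has the form (2.2) for this chain. Hence $\chi(\Sigma)$ is obtained by taking the union of the sets $D_0$ over all chains and evaluating at $x_1,\dots,x_n$.

For a general $G$, choose an epimorphism $\pi\colon F\to G$. Apply the case just proved to $\chi\pi$ and to each system given by Lemma 3. Then $\chi(\Sigma)$ is the union of the projections of the resulting sets.

Finally, $\chi$-constraints define a divisibility set. Intersect it with $\chi(\Sigma)$ and apply Lemma 1. ∎

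## 5. Proof of Theorem 2

In case (a), every $D_k(u,g,J)$ is a divisibility set by Theorem 1. In case (b), it is clearly recursively enumerable. We prove the converse statements.

Let $D\subseteq\mathbb Z^k$ be a divisibility set in case (a), or a recursively enumerable set in case (b). Then $D$ is defined by existential quantifiers followed by a positive Boolean combination of linear equations and further atoms. These atoms have the form $\xi\mid\eta$ in case (a). By Matiyasevich's theorem [23], they may be taken of the form $\zeta=\xi\eta$ in case (b).

**Claim.** *There is a finite system $r_1=\dots=r_s=1$ over $F$, with coefficients $a,b$ only, and a set $J$ of indices, with the following property. As $(X_1,X_2,\dots)$ runs over the solutions with $\chi(X_j)=0$ for $j\in J$, the tuple $(X_1,\dots,X_k)$ runs over all $(a^{\xi_1},\dots,a^{\xi_k})$ with $(\xi_1,\dots,\xi_k)\in D$.*

*Proof of the Claim.* Represent each integer variable $\xi$ by an unknown $p_\xi$ subject to $[p_\xi,a]=1$, so that $p_\xi=a^\xi$. Linear equations become equations in these unknowns.

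For the other atoms we use centralizers, as in [4, 5]. The element $a^\xi b$ is primitive, so it generates its own centralizer. Below, $q,q',w,y,y'$ are new unknowns for each atom, and $y,y'$ are constrained to lie in $\ker\chi$.

In case (a), the relation $\xi\mid\eta$ is equivalent to the solvability of
$$[q,p_\xi b]=1,\qquad q=p_\eta y.$$
In case (b), the relation $\zeta=\xi\eta$ is equivalent to the solvability of
$$[w,b]=1,\qquad[q',ab]=1,\qquad q'=p_\eta wy',\qquad[q,p_\xi b]=1,\qquad q=p_\zeta wy.$$
Indeed, the first three equations force $w=b^\eta$. The last two then force $q=(a^\xi b)^\eta$ and $\zeta=\xi\eta$. Conversely, these values give a solution when $\zeta=\xi\eta$.

Disjunctions are removed by a standard device. For $X,Y\in F$, we have $X=1$ or $Y=1$ exactly when
$$[X,Y]=[X,aYa^{-1}]=[X,bYb^{-1}]=1.$$
For if these equations hold with $X,Y\ne1$, then the maximal cyclic subgroup containing $X$, being malnormal, contains both $a$ and $b$. This is impossible.

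The disjunction of two systems is obtained by applying this device to all pairs of their equations. The constraints on unknowns of an unused disjunct cause no difficulty, because those unknowns may be set equal to $1$. ∎

Replace the coefficients $a,b$ in the words $r_i$ by two new unknowns $x_a,x_b$. With the word of Lemma 2, put
$$u=v_{s+2}(r_1,\dots,r_s,x_a,x_b),\qquad g=v_{s+2}(1,\dots,1,a,b).$$
Since $\langle a,b\rangle$ is not cyclic, $g\ne1$.

Every solution of the system, extended by $x_a\mapsto a$ and $x_b\mapsto b$, sends $u$ to $g$. Conversely, let $\phi(u)=g$. By Lemma 2 there is $Z\in F$ with
$$\phi(r_i)=1\ \ (1\le i\le s),\qquad\phi(x_a)=ZaZ^{-1},\qquad\phi(x_b)=ZbZ^{-1}.$$
Thus $x\mapsto Z^{-1}\phi(x)Z$ solves the system of the Claim, and it has the same $\chi$-values as $\phi$. As $\chi(a)$ has infinite order, we conclude that $D_k(u,g,J)=D$. ∎

## 6. Proof of the Corollaries

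*Proof of Corollary 1.* If $G/[G,G]$ has rank at most one, it embeds in a group $\mathbb Z\oplus T$ with $T$ finite, and Theorem 1 applies. If its rank is at least two, the problem is undecidable by [5]. ∎

*Proof of Corollary 2.* The group $G=F\rtimes_\varphi\langle t\rangle$ is torsion-free. It is hyperbolic by the theorem of Bestvina–Feighn and Brinkmann [2, 3]. Define $\chi\colon G\to\mathbb Z$ by $\chi(F)=0$ and $\chi(t)=1$.

In a twisted system, replace each term $\varphi^k(x)$ by $t^kxt^{-k}$, and impose $\chi(x)=0$ on every unknown. The solutions of the new system in $G$ are exactly those of the twisted system in $F$. Now apply Theorem 1. ∎

*Proof of Corollary 3.* Suppose that $A$ has rank at most one. A system $\Sigma$ over $N$ projects to systems $\Sigma_i$ over the groups $F_i$. It has a solution in $N$ exactly when
$$0\in\chi_1(\Sigma_1)+\dots+\chi_n(\Sigma_n).$$
This is decidable by Theorem 1 and Lemma 1.

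Suppose now that $A$ has rank at least two. For each $i$, choose non-commuting elements $c_i,c_i'\in\ker\chi_i\le N$. An element of $N$ has trivial $i$th coordinate exactly when it commutes with $c_i$ and $c_i'$. Moreover, $N$ projects onto $F_1$.

After lifting its coefficients to $N$, an equation $w=1$ over $F_1$ is therefore expressed by $[w,c_1]=[w,c_1']=1$. A constraint $\chi_1(w)=0$ is expressed by the existence of $y\in N$ whose coordinates $2,\dots,n$ are trivial and for which $wy^{-1}$ has trivial first coordinate.

Hence an algorithm for equations in $N$ would decide membership in every set $D_k(u,g,J)$ for $\chi_1$. By Theorem 2(b), some such set is not recursive. ∎
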